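# Funnel MPC with the output-only cost for arbitrary relative degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that funnel model predictive control (MPC) with its original stage cost, which involves only the tracking error and the input, is initially and recursively feasible for every relative degree and every prediction horizon. No terminal or feasibility constraints are needed. The result requires a growth condition, which all linear minimum-phase systems with a strict relative degree satisfy, and we show that its exponents are sharp. Without the growth condition, adding one quadratic term with an arbitrary positive weight suffices. This gives a single constraint-free MPC scheme that works from every initial state inside the funnel.

## 1. Known results and what is new

Berger and Dennstädt [1] consider the class $\mathcal N^{m,r}$ of systems that are globally diffeomorphic to

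$$y^{(r)}=p(Y,\eta)+\gamma(Y,\eta)u,\qquad \dot\eta=q(Y,\eta),\qquad Y=(y,\dots,y^{(r-1)}).$$

Here $y,u\in\mathbb R^m$, the maps $p,q,\gamma$ are $C^1$, and $\gamma$ is invertible. The $\eta$-equation is bounded-input bounded-state (BIBS) with input $Y$. Given $y_{\rm ref}\in W^{r,\infty}$, the aim is to keep $e=y-y_{\rm ref}$ in the funnel $|e(t)|<\psi(t)$.

Put

$$b(t,z)=\frac{|z|^2}{\psi(t)^2-|z|^2}\quad\text{if }|z|<\psi(t),\qquad b(t,z)=\infty\quad\text{otherwise}.$$

The *output-only cost* is $b(t,e)+\lambda|u|^2$. The following results on initial and recursive feasibility, under a sufficiently large input bound $|u|\le M$, are known.

* For $r=1$, the output-only cost works (Berger, Dennstädt, Ilchmann and Worthmann [2]). A recent extension to port-Hamiltonian systems [7] also has $r=1$.
* For $r=2$, Dennstädt [4] adds a barrier for $\dot e$ and requires a long horizon.
* For arbitrary $r$, the main theorem of [1] uses $r$ barriers for nonlinear auxiliary errors and $r$ feasibility constraints. It applies to a special family of funnels and a restricted set of initial states.
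* The strongest previous result for arbitrary $r$ is due to Berger and Dennstädt [3]; see also the thesis [5]. It removes the feasibility constraints and allows functional differential equations. The barrier is applied to $\prod_{i<r}(\frac{d}{dt}+k_i)e$, with an auxiliary funnel in place of $\psi$. The gains $k_i$ must be large. Both their lower bounds and the auxiliary funnel depend on the initial state.

Whether the output-only cost suffices for $r\ge2$ is posed as an open problem in [6, §5.2]. We prove the following.

1. **The output-only cost suffices** for all $r\ge2$, all horizons and all $\lambda\ge0$, under the growth condition (G) below (Theorems 1A and 4).
2. **The exponents in (G) are sharp.** In particular, the output-only cost does not suffice on all of $\mathcal N^{m,r}$ (Theorem 5).
3. **On all of $\mathcal N^{m,r}$, adding $\mu|e^{(r)}|^2$ with any $\mu>0$ suffices** (Theorem 1B). There are no gains, auxiliary funnels or feasibility constraints. Even the input constraint can be dropped, so that one scheme serves every initial state inside the funnel (Corollary 2).

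Theorem 1 also has stronger conclusions than the main theorems of [1, 3]. It gives a uniform distance from the funnel boundary, and it allows inexact optimization and irregular sampling. On the other hand, our input bound depends on the horizon, whereas that of [3] does not.

## 2. Setting and results

Let $r\ge2$, and let $\psi$ be Lipschitz with $0<\psi_-\le\psi\le\psi_+$. Write $Jw=(w,\dot w,\dots,w^{(r-1)})$ for the *jet* of $w$. For $R\ge1/\psi_-$ put

$$K_R(t)=\{\xi=(\xi_0,\dots,\xi_{r-1})\in\mathbb R^{rm}:\ |\xi|\le R,\ |\xi_0|\le\psi(t)-1/R\}.$$

### Systems

We treat error dynamics

$$e^{(r)}=F[e]+G[e]u,\qquad Je(0)=\xi^0,\qquad |e(0)|<\psi(0).\tag{1}$$

The maps $F$ and $G$ assign to each $e\in C^{r-1}([0,\tau],\mathbb R^m)$ with $Je(0)=\xi^0$ measurable functions on $[0,\tau]$, with values in $\mathbb R^m$ and $\mathrm{GL}_m(\mathbb R)$ respectively. They are causal, that is, they commute with restriction to $[0,\tau']$ for $\tau'<\tau$. We always assume:

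**(H1)** For each $S$ there is $N(S)$ such that $|Je|\le S$ on $[0,\tau]$ implies $|F[e]|,|G[e]|,|G[e]^{-1}|\le N(S)$ a.e. on $[0,\tau]$.

The next hypothesis is used only for the existence of exact minimizers.

**(H2)** If $e_n\to e$ in $C^{r-1}([0,\tau])$, then $F[e_n]\to F[e]$ and $G[e_n]\to G[e]$ a.e.

Every system in $\mathcal N^{m,r}$ satisfies (H1) and (H2), with $F=p-y_{\rm ref}^{(r)}$ and $G=\gamma$. This follows from the BIBS property and the continuous dependence of $\eta$ on $Y$. The functional differential equations of [3] satisfy (H1).

The growth condition involves a constant $\varepsilon_*=\varepsilon_*(r,m,\psi_+)>0$, defined in (4).

**(G)** There is $\Gamma\ge1$ such that, whenever $|e|<\psi$ on $[0,\tau]$, we have a.e. on $[0,\tau]$

$$|G[e]|,\ |G[e]^{-1}|\le\Gamma,\qquad |F[e](t)|\le\Gamma+\varepsilon_*\sum_{j=1}^{r-1}|e^{(j)}(t)|^{r/j}.$$

For example, take a system in $\mathcal N^{m,r}$ in which $q$ and $\gamma$ depend only on $(y,\eta)$. Suppose that $|p|=o(\sum_{j\ge1}|y^{(j)}|^{r/j})$ for large derivatives, locally uniformly in $(y,\eta)$. Then (G) holds for every funnel, reference and initial state. This includes all linear minimum-phase systems of strict relative degree $r$, such as the mass-on-car system in [1]. Since $\varepsilon_*\to\infty$ as $\psi_+\to0$, one may replace $o$ by $O$ if the funnel is narrow enough.

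### The algorithm

Fix a horizon $T>0$, an input bound $M>0$ and a tolerance $\sigma\ge0$. Let $0=t_0<t_1<\cdots\to\infty$ with $\delta_k=t_{k+1}-t_k\le T$, and put $I_k=[t_k,t_k+T]$. For a stage cost $\ell$, write $\mathcal C_I=\int_I\ell\,dt$.

At time $t_k$, a *plan* is a solution $(e,u)$ of (1) on $[0,t_k+T]$ that extends the closed-loop solution on $[0,t_k]$ and satisfies $|u|\le M$. By (H1), $e\in W^{r,\infty}$. Let $V_k$ be the infimum of $\mathcal C_{I_k}$ over all plans.

If $V_k<\infty$, the algorithm selects a plan with

$$\mathcal C_{I_k}\le V_k+\sigma\delta_k$$

and follows it until $t_{k+1}$. When solutions are unique, as in $\mathcal N^{m,r}$, this just means applying its input. Standard funnel MPC is the case $\sigma=0$, $t_k=k\delta$.

### Results

**Theorem 1.** Let $T>0$ and $\sigma\ge0$, and suppose one of the following.

* **(A)** Condition (G) holds and $\ell=b(t,e)+\lambda|u|^2$ with $\lambda>0$.
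* **(B)** $\ell=b(t,e)+\mu|e^{(r)}|^2+\lambda|u/M|^2$ with $\mu>0$ and $\lambda\ge0$.

Then there are $M_0$ and $R$ such that the following hold for every $M\ge M_0$, every sampling sequence and every selection of plans.

1. $V_k<\infty$ at every step. Under (H2) the infimum is attained. Thus the algorithm runs forever if $\sigma>0$ or (H2) holds.
2. The closed loop satisfies $|u|\le M$, $|Je|\le R$ and $|e|\le\psi-1/R$.
3. For $t\ge2T$, one may replace $R$ by a constant that depends only on $r,m,\psi,T,\sigma$, the weights and, in case (A), $\Gamma$.

The constants $M_0$ and $R$ depend on the system and its initial data only through $N$, $\Gamma$ and a number $R_0$ with $\xi^0\in K_{R_0}(0)$. For systems in $\mathcal N^{m,r}$, the term $e^{(r)}$ in (B) is computed from the state and input by Lie derivatives, so the normal form need not be known.

**Corollary 2 (no constraints).** Consider a system in $\mathcal N^{m,r}$ with $\sigma=0$, in case (A) or in case (B) with $\lambda=0$. Minimize over all $u\in L^\infty(I_k,\mathbb R^m)$ for which the solution exists on $I_k$. Then, for every initial state with $|e(0)|<\psi(0)$, a minimizer exists at every step. The closed-loop state and input are bounded, and $\inf_{t\ge0}(\psi(t)-|e(t)|)>0$.

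The next result admits delayed derivatives, and internal dynamics driven by derivatives with linear gain.

**Proposition 3.** Let $t_k=k\delta$ with $0<\delta<T$. Statements 1 and 2 of Theorem 1A remain true, with constants depending also on $\delta$, if the bound on $F$ in (G) is replaced by

$$|F[e](t)|\le\Gamma\Big(1+\max_{0\le s\le t}|Je(s)|\Big).$$

**Theorem 4 (the case $\lambda=0$).** Assume (G) and (H2), and let $\ell=b(t,e)$, $\sigma=0$ and $T>0$. There are $M_0$ and $C$ such that, for every $M\ge M_0$ and every sampling sequence, a minimizer of finite cost exists at every step. The closed loop satisfies $|e|<\psi$, and $e(t)=0$ for all $t\ge CM^{-1/r}$.

**Theorem 5 (sharpness).** Let $1\le j\le r-1$, $\lambda>0$ and $0<\delta\le T$. Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. Take $\psi\equiv1$, $y_{\rm ref}=0$, $t_k=k\delta$, $\sigma=0$ and the output-only cost. There is a smooth system in $\mathcal N^{2,r}$ with

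$$\gamma=I,\qquad |p(Y,\eta)|\le\omega(|y^{(j)}|)\,|y^{(j)}|^{r/j},$$

and an initial state inside the funnel, such that for **every** $M>0$, every run of the algorithm reaches a step with $V_k=\infty$.

We leave open the borderline case of (G) with an arbitrarily large constant in place of $\varepsilon_*$.

The main idea is that optimal plans satisfy a terminal constraint automatically. Multiplying the error by a cutoff function never increases the barrier. Comparison with such cutoffs bounds the cost of the second half of a plan, independently of its initial jet. The bound comes from Widman's hole-filling technique [9] and the iteration of Giaquinta and Giusti [10], both from elliptic regularity theory.

## 3. Estimates for a model energy

For $w\in H^r(I,\mathbb R^m)$, define the *energy*

$$\mathcal E_I(w)=\int_I\big(b(t,w)+|w^{(r)}|^2\big)\,dt.$$

Call a compact interval in $[0,\infty)$ *long* if its length lies in $[T/2,T]$. Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. In this section, constants may depend on $r,m,\psi,T$.

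We use two standard inequalities on an interval $I$ of length $h$. The first follows from Taylor's formula and the equivalence of norms on polynomials of degree less than $r$:

$$\|w^{(j)}\|_\infty\le Ch^{-j}\big(h^{-1/2}\|w\|_2+h^{r-1/2}\|w^{(r)}\|_2\big),\qquad 0\le j<r.\tag{2}$$

The second is the Gagliardo–Nirenberg inequality [8], rescaled to $I$. For $1\le j<r$ and $\nu\in\{2,\infty\}$,

$$\big\||w^{(j)}|^{r/j}\big\|_\nu\le C_{GN}\|w\|_\infty^{r/j-1}\big(\|w^{(r)}\|_\nu+h^{1/\nu-r}\|w\|_\infty\big),\tag{3}$$

where $C_{GN}$ depends only on $r$ and $m$. We set

$$\varepsilon_*=\Big(2C_{GN}\sum_{j=1}^{r-1}\psi_+^{r/j-1}\Big)^{-1}.\tag{4}$$

Under (G), every $e\in W^{r,\infty}([0,\tau])$ inside the funnel therefore satisfies, for $I\subset[0,\tau]$,

$$\|F[e]\|_{L^\nu(I)}\le\tfrac12\|e^{(r)}\|_{L^\nu(I)}+h^{1/\nu}(\Gamma+\psi_+h^{-r}).\tag{5}$$

The first lemma quantifies the observation from [2] that a Lipschitz curve cannot reach the funnel boundary at finite cost.

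**Lemma 6 (margin).** For each $A$ there is $\mathsf R(A)$ such that, if $I$ is long and $\mathcal E_I(w)\le A$, then $Jw(t)\in K_{\mathsf R(A)}(t)$ for all $t\in I$.

*Proof.* Finite energy and continuity give $|w|\le\psi$. By (2), $|Jw|$ is bounded in terms of $A$. Since $r\ge2$, the function $d=\psi-|w|$ has a Lipschitz constant $L>0$ depending only on $A$.

We have $b+1\ge\psi_-/(2d)$. Each $t\in I$ is an endpoint of a subinterval of length $T/4$, so

$$A+T\ge\frac{\psi_-}{2}\int_0^{T/4}\frac{ds}{d(t)+Ls}.$$

The right side tends to infinity as $d(t)\to0$. This bounds $d(t)$ from below. ∎

**Lemma 7 (steering).** For each $R$ there are $h_R\in(0,1]$ and $C_R$ with the following property. If $s\ge0$, $\xi\in K_R(s)$ and $0<h\le h_R$, there is a smooth $w$ on $[s,\infty)$ with $Jw(s)=\xi$, $w=0$ on $[s+h,\infty)$, and

$$|w|\le\psi-\frac1{2R},\qquad |w^{(j)}|\le C_Rh^{-j}\quad(0\le j\le r).$$

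*Proof.* Let $P$ be the polynomial of degree less than $r$ with $JP(s)=\xi$. It and its derivatives are bounded on $[s,s+1]$ in terms of $R$. Since $\psi$ is Lipschitz, $|P|\le\psi-1/(2R)$ on $[s,s+h_R]$ for a suitable $h_R$. Take $w(t)=\chi((t-s)/h)P(t)$. ∎

For $h=h_R$, the quantities $b(t,w)$, $|Jw|$ and $|w^{(r)}|$ have a common bound depending only on $R$. We call it the *steering bound* for $R$.

**Lemma 8 (truncation).** For each $A$ there is $\mathsf L(A)$ with the following property. If $I$ is long and $\mathcal E_I(w)\le A$, there is $\tilde w$ with the same jet at the left endpoint of $I$ such that

$$|\tilde w|<\psi,\qquad |J\tilde w|,\ |\tilde w^{(r)}|\le\mathsf L(A),\qquad \mathcal E_I(\tilde w)\le\mathcal E_I(w)+1.$$

*Proof.* Define $w_n$ by the given initial jet and $w_n^{(r)}=w^{(r)}\mathbf 1_{\{|w^{(r)}|\le n\}}$. Then $\|w_n^{(r)}-w^{(r)}\|_1\le A/n$, so $|Jw_n-Jw|\le CA/n$.

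For $n$ large in terms of $A$, Lemma 6 shows that $w(t)$ and $w_n(t)$ both lie in the ball $|z|\le\psi(t)-1/(2\mathsf R(A))$. On these balls, $b(t,\cdot)$ is Lipschitz uniformly in $t$. After enlarging $n$, again in terms of $A$, the barrier integrals differ by at most $1$. Since $|w_n^{(r)}|\le|w^{(r)}|$, we may take $\tilde w=w_n$. ∎

**Lemma 9 (tail estimate).** Let $Q\ge1$ and $0<\tau\le T/2$. There is $A_*(Q,\tau)$ with the following property. Let $e$ have finite energy on $[a,a+T]$, put $W(s)=\mathcal E_{[s,a+T]}(e)$, and let $D\ge1$. Suppose that

$$W(s)\le Q\big(\mathcal E_{[s,a+T]}(w)+D\big)\tag{6}$$

for all $s\in[a,a+\tau]$ and all $w\in H^r([s,a+T])$ with $Jw(s)=Je(s)$. Then $W(a+\tau)\le A_*(Q,\tau)D$.

*Proof.* For $[s,s+h]\subset[a,a+T]$, let $w(t)=\chi((t-s)/h)e(t)$, extended by zero to the right. Then $Jw(s)=Je(s)$ and $b(t,w)\le b(t,e)$. Leibniz's rule, (2) and $|e|\le\psi_+$ give, on $[s,s+h]$,

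$$\|w^{(r)}\|_2\le\|e^{(r)}\|_2+C\sum_{j<r}h^{j-r+1/2}\|e^{(j)}\|_\infty\le C\big(\|e^{(r)}\|_2+h^{1/2-r}\big).$$

Hence

$$\mathcal E_{[s,\infty)}(w)\le C\big(W(s)-W(s+h)+h^{1-2r}\big).\tag{7}$$

For $s+h\le a+\tau$, inequalities (6) and (7) give

$$W(s)\le C'\big(W(s)-W(s+h)+Dh^{1-2r}\big)$$

with $C'=C'(Q)>1$. Setting $\theta=1-1/C'$ and rearranging,

$$W(s+h)\le\theta W(s)+Dh^{1-2r}.$$

Choose $\kappa\in(0,1)$ with $\theta\kappa^{1-2r}<1$, and put $s_i=a+\tau\kappa^i$. Applying the last inequality on each $[s_{i+1},s_i]$ yields

$$W(s_0)\le\theta^nW(a)+D\big(\tau(1-\kappa)\big)^{1-2r}\sum_{i<n}(\theta\kappa^{1-2r})^i.$$

Since $W(a)<\infty$, the claim follows as $n\to\infty$. ∎

## 4. Proof of Theorem 1

Call a constant *structural* if it depends only on the quantities listed in statement 3. A plan of finite cost has finite energy, so it stays strictly inside the funnel by Lemma 6.

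**Comparing cost and energy.** Let $(e,u)$ solve (1) on $[0,\tau]$ with $|e|<\psi$ and $|u|\le M$. There is a structural $C_0\ge1$ such that, on every long $I\subset[0,\tau]$,

$$\mathcal E_I\le C_0(\mathcal C_I+1),\qquad \mathcal C_I\le C_0(\mathcal E_I+1).\tag{8}$$

In case (B) this follows from $0\le\lambda|u/M|^2\le\lambda$. In case (A), equations (1) and (5) give

$$\tfrac12\|e^{(r)}\|_2\le\Gamma\|u\|_2+C,\qquad \|u\|_2\le\Gamma\big(\tfrac32\|e^{(r)}\|_2+C\big),$$

which imply (8).

There is also a structural function $c(\cdot)$ such that $\ell\le c(L)$ at almost every time at which $b$, $|Je|$ and $|e^{(r)}|$ are at most $L$. This is immediate in case (B) and follows from (G) in case (A).

**Choice of constants.** First define the structural constants

$$Q=C_0(2C_0+\sigma T+1),\qquad R_*=\mathsf R\big(A_*(Q,T/2)\big),\qquad C_1=c(L_*)+\sigma,$$

where $L_*$ is the steering bound for $R_*$. Next, let $L_0$ be the steering bound for $R_0$, and put

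$$A=c(L_0)T+3C_1T,\qquad A'=C_0(A+1),\qquad R=\mathsf R(A'),$$

$$S=\max\{R,\mathsf L(A'),L_0,L_*\},\qquad M_0=N(S)\big(S+N(S)\big).$$

Let $M\ge M_0$. Each $e\in W^{r,\infty}([0,\tau])$ with initial jet $\xi^0$ solves (1) with the input $u=G[e]^{-1}(e^{(r)}-F[e])$. By (H1),

$$\text{if }|Je|\le S\text{ on }[0,\tau],\text{ then }|u|\le M\text{ a.e. on the set where }|e^{(r)}|\le S.\tag{9}$$

We prove by induction that each $V_k$ is finite and each selected plan has cost at most $A$. For $k=0$, Lemma 7 and (9) give $V_0\le c(L_0)T$, which suffices.

Assume the claim for steps $0,\dots,k$. By (8), these plans have energy at most $A'$. By Lemma 6, their jets lie in $K_R(t)$.

**Step 1: the terminal jets lie in $K_{R_*}$.** Let $(e,u)$ be the plan selected at step $i\le k$. We verify (6) with $a=t_i$, $\tau=T/2$ and $D=1$.

Let $s\in[t_i,t_i+T/2]$ and $I=[s,t_i+T]$, and let $w\in H^r(I)$ satisfy $Jw(s)=Je(s)$. If $\mathcal E_I(w)>A'$, then (6) is trivial. Otherwise, replace $e$ on $I$ by the truncation $\tilde w$ from Lemma 8.

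By causality, the input before time $s$ is unchanged. By (9), the new input $\tilde u$ on $I$ is bounded by $M$. So the modified trajectory is a plan, and the selection rule gives

$$\mathcal C_I(e,u)\le\mathcal C_I(\tilde w,\tilde u)+\sigma T.$$

Using (8) twice,

$$\mathcal E_I(e)\le C_0\big(C_0(\mathcal E_I(w)+2)+\sigma T+1\big)\le Q\big(\mathcal E_I(w)+1\big).$$

Lemma 9 bounds the energy on the second half of $I_i$ by $A_*(Q,T/2)$. Lemma 6 then gives $Je(t_i+T)\in K_{R_*}(t_i+T)$.

**Step 2: extending a plan.** We use the usual shifted candidate of MPC [11]. Continue the $i$th plan from $t_i+T$ to $t_{i+1}+T$ by Lemma 7. By (9), this is a plan for step $i+1$. On the added interval, $\ell\le c(L_*)$.

Let $c_i$ denote the closed-loop cost on $[t_i,t_{i+1}]$. Then

$$V_{i+1}\le V_i-c_i+C_1\delta_i\qquad(i\le k).$$

Summing gives

$$V_{k+1}+\sum_{i=j}^kc_i\le V_j+C_1(t_{k+1}-t_j)\qquad(0\le j\le k).\tag{10}$$

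**Step 3: the values stay bounded.** If $t_{k+1}<T$, then (10) with $j=0$ gives $V_{k+1}\le c(L_0)T+C_1T$.

If $t_{k+1}\ge T$, let $j$ be the largest index with $t_j+T\le t_{k+1}$. Then $t_{k+1}-t_j<2T$. The closed loop on $[0,t_j+T]$ is itself a plan for step $j$. Since $\ell\ge0$, it follows that $\sum_{i=j}^kc_i\ge V_j$. Now (10) gives

$$V_{k+1}\le2C_1T.\tag{11}$$

In both cases $V_{k+1}+\sigma T\le A$. This closes the induction and proves statement 2.

If $t\ge2T$ and $t\in[t_k,t_{k+1})$, then $t_k\ge T$. By (11), the $k$th plan costs at most $3C_1T$. So statement 3 holds with the structural constant $\mathsf R(C_0(3C_1T+1))$.

**Step 4: attainment.** Assume (H2), and let $(e_n,u_n)$ be a minimizing sequence at step $k$. Its energies are bounded by (8), so $(e_n)$ is bounded in $H^r(I_k)$. Along a subsequence, $e_n\to e$ in $C^{r-1}$, while $e_n^{(r)}\rightharpoonup e^{(r)}$ and $u_n\rightharpoonup u$ in $L^2$. The limit satisfies $|u|\le M$.

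By (H1), (H2) and dominated convergence, $F[e_n]\to F[e]$ and $G[e_n]\to G[e]$ in $L^2$. Hence $(e,u)$ is a plan. The barrier integrals converge because of the uniform margin in Lemma 6. The quadratic terms are weakly lower semicontinuous. So $(e,u)$ is optimal. ∎

## 5. Proofs of Corollary 2 and Proposition 3

### Proof of Corollary 2

In the coordinates $x=(Y,\eta)$, write the system as $\dot x=f(x)+g(x)u$ with $f,g\in C^1$. Consider an optimal plan in a run with bound $M\ge M_0$. All constants below are independent of $M$, $k$ and the run.

By Section 4 and the BIBS property, the plan stays in a fixed compact set, has margin $1/R$, and satisfies $\|u\|_{L^2(I_k)}\le C$. The cost has the form

$$\ell=u^\top H(x)u+v(t,x)^\top u+\ell_0(t,x).$$

Along the plan, $H\ge cI$ with $c>0$, $|v|\le C$, and $|\nabla_x\ell|\le C(1+|u|^2)$. Define the adjoint state by

$$-\dot\pi=\big(\partial_x(f+gu)\big)^\top\pi+\nabla_x\ell,\qquad \pi(t_k+T)=0.$$

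Gronwall's inequality gives $|\pi|\le C$.

For measurable $E\subset I_k$ and small $\epsilon>0$, the input $(1-\epsilon\mathbf 1_E)u$ defines a plan. Differentiating its cost at $\epsilon=0$ gives

$$\int_E(2Hu+v+g^\top\pi)^\top u\,dt\le0.$$

Thus $2c|u|^2\le C|u|$ a.e. So $|u|\le M_1$ for some $M_1\ge M_0$ that is independent of $M$.

Now suppose inductively that the past of the unconstrained scheme is a run of the constrained scheme for every $M\ge M_1$. Each of these constrained problems has a minimizer, and all their minimizers are bounded by $M_1$. They therefore share the same value and the same minimizers. Every $u\in L^\infty$ obeys some bound $M$, so these are also exactly the minimizers of the unconstrained problem.

Hence every unconstrained run is a run with $M=M_1$. Theorem 1 and the BIBS property give the conclusions. ∎

### Proof of Proposition 3

Let $\Lambda(E)$ be the supremum of $(1+\|Jw\|_\infty)^2$ over all $w$ of energy at most $E$ on a long interval. Applying (2) on subintervals of length $h\le\min\{1,T/2\}$ gives $\Lambda(E)\le C(h^{2-2r}+hE)$. Hence $\Lambda(E)=o(E)$ as $E\to\infty$.

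Under the new hypothesis, (8) holds with the additive $1$ replaced by $(1+\max_{[0,\tau]}|Je|)^2$.

Fix a large $E$ and put $D=\Lambda(E+1)$. Define $M_0$ as in Section 4, using $S=\max\{\sqrt D,\mathsf L(E),L_0\}$. Constants $C$ below are independent of $E$. We prove by induction that

$$(1+|Je|)^2\le D\ \text{ on }[0,t_k],\qquad V_k+\sigma T+1\le\frac{E}{2C_0}.$$

For $k=0$ and large $E$, this follows from Lemma 7.

Assume it at step $k$. A plan with cost at most $E/(2C_0)$ and energy $E'>E$ would satisfy $E'\le E/2+C_0\Lambda(E'+1)$. For large $E$ this is impossible. So the selected plan has energy at most $E$, as do the late terms of any minimizing sequence. This gives the jet bound up to $t_{k+1}$, the margin by Lemma 6, and attainment under (H2) by Step 4.

Truncations of competitors of energy at most $E$ have energy at most $E+1$, so they also satisfy $(1+|J\tilde w|)^2\le D$. The argument of Step 1 therefore gives (6) with this $D$, and with $Q$ independent of $E$. Lemma 9 with $\tau=\min\{\delta,T/2\}$ yields $W(t_{k+1})\le CD$.

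Apply (7) with $s=t_{k+1}$ and $h=T-\delta$. We obtain a function on $I_{k+1}$ with the correct initial jet and energy at most $CD\le E$. Its truncation defines a plan of cost at most $CD=o(E)$. For large $E$, this closes the induction. ∎

## 6. Proof of Theorem 4

Finite-time arrival of optimal trajectories is familiar from Fuller's problem [12]. We give a direct scaling argument. Constants are independent of $M$, and we take $M\ge3\Gamma^2$.

By (1) and (5) with $\nu=\infty$, every plan of finite cost satisfies

$$\|e^{(r)}\|_{L^\infty(I_k)}\le CM.\tag{12}$$

Minimizing sequences thus have bounded energy, and Step 4 shows that every finite $V_k$ is attained.

Apply Lemma 7 to $\xi^0$ with $h=\beta M^{-1/r}$. By (G), the corresponding input is at most $\Gamma^2+Ch^{-r}$. Fix $\beta$ so large that this is at most $M$. For all large $M$, we obtain

$$V_0\le CM^{-1/r}.\tag{13}$$

Let $e$ be any optimal trajectory at step $0$, and put $U(s)=\int_s^Tb(t,e)\,dt$.

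**Claim.** There are $c,C_2>0$ such that, if $[s-h,s]\subset[0,T]$, $Mh^r\le c$ and $\int_{s-h}^sb\le M^2h^{2r+1}$, then $U(s)\le C_2M^2h^{2r+1}$.

*Proof of the claim.* Since $|e|^2\le\psi_+^2b$, inequalities (2) and (12) give $|e^{(j)}(s)|\le CMh^{r-j}$ for $j<r$. Let $P$ be the Taylor polynomial of $e$ at $s$ of degree $r-1$. For $\kappa\ge1$ and $t\ge s$, put $w(t)=\chi((t-s)/(\kappa h))P(t)$. Leibniz's rule gives

$$|w^{(j)}|\le CM\kappa^{-1}(\kappa h)^{r-j}\qquad(0\le j\le r),$$

with $C$ independent of $\kappa$. Fix $\kappa$ so that $\Gamma|w^{(r)}|\le M/3$. Then

$$|w|\le CMh^r,\qquad |w^{(j)}|^{r/j}\le CM(Mh^r)^{r/j-1}\quad(1\le j<r).$$

For small $c$, it follows that $|w|\le\psi_-/2$ and $\Gamma\varepsilon_*\sum_{j=1}^{r-1}|w^{(j)}|^{r/j}\le M/3$. By (G), replacing $e$ by $w$ on $[s,T]$ gives a plan. Optimality yields $U(s)\le C\int|w|^2\le C_2M^2h^{2r+1}$. This proves the claim.

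Put $h_i=2^{-i/(2r+1)}(c/M)^{1/r}$. By (13), there is an integer $n\ge2C_2$, independent of $M$, with $U(0)\le nM^2h_0^{2r+1}$. Let $s_0=0$ and $s_{i+1}=s_i+nh_i$. Then $s_i\uparrow t^*=CM^{-1/r}$, and $t^*<T$ for large $M$.

Suppose $U(s_i)\le nM^2h_i^{2r+1}$. Divide $[s_i,s_{i+1}]$ into $n$ intervals of length $h_i$. At least one satisfies the hypothesis of the claim. As $U$ is nonincreasing,

$$U(s_{i+1})\le C_2M^2h_i^{2r+1}\le nM^2h_{i+1}^{2r+1}.$$

By induction, $U(t^*)=0$. So every optimal trajectory at step $0$ vanishes on $[t^*,T]$.

Finally, suppose the $k$th selected plan has total cost at most $V_0$ on $[0,t_k+T]$, as is true for $k=0$. Its restriction to $[0,T]$ is then optimal at step $0$, and its cost after time $T$ is zero. Hence its error vanishes on $[t^*,t_k+T]$.

Continuing with $e=0$ costs nothing and requires only $|u|\le\Gamma^2$. So step $k+1$ is feasible, and its optimal plans again have total cost at most $V_0$. The theorem follows by induction. ∎

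## 7. Proof of Theorem 5

Identify $\mathbb R^2$ with $\mathbb C$. We build a system with a tiny, very fast oscillation $a$ that sustains a growing force. The cost hardly detects the oscillation, and stopping it is always too expensive. While it persists, $z=y-a$ obeys

$$z^{(r)}=t+u.\tag{14}$$

Since $\psi\equiv1$, we write $K_R$ for $K_R(t)$.

**Step 1: constants for (14).** These are chosen independently of $a$ and $M$. Put $R_0=1$. Given $R_k$, consider the solutions of (14) with $Jz(t_k)\in K_{R_k}$.

* By Lemma 7, choose $M_k\ge k$ so that, from each such jet, some input with $|u|\le M_k$ keeps $|z|\le1-1/(2R_k)$ on $I_k$. Put $A_k=T(4R_k+\lambda M_k^2)$.
* Choose $S_k\ge1$ so that $|Jz|\le S_k$ on $I_k$ whenever $\lambda\|u\|_{L^2(I_k)}^2\le A_k$.
* Choose a continuous $Z_k$ on $[t_k,\infty)$ so that $|Jz(t)|\le Z_k(t)$ whenever $|u|\le M_k$.
* Define $d_k>0$ by $\int_0^\delta(d_k+S_ks)^{-1}ds=2(A_k+T)$, and put $R_{k+1}=\max\{R_k,S_k,2/d_k\}$.

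**Step 2: the oscillation.** We construct a smooth $a:\mathbb R\to\mathbb C$ such that, for all $k$ and $t\ge t_k$,

$$|a(t)|\le\frac1{4R_{k+1}},\qquad |a^{(j)}(t)|\ge2\max\{S_k,Z_k(t)\},\tag{15}$$

and such that $v=|a^{(j)}|/4$ satisfies, on all of $\mathbb R$,

$$v(t)\ge1+|t|,\qquad |a^{(r)}(t)|+|t|\le\omega(v(t))\,v(t)^{r/j}.\tag{16}$$

On a bounded interval, (15) involves only finitely many $k$.

There are positive smooth functions on $\mathbb R$ that, together with their first $r$ derivatives, are bounded in modulus by any prescribed positive continuous function. Indeed, take $\sum_{n\in\mathbb Z}\epsilon_n\beta(t-n)$, where $\beta\ge0$ is a bump function that is positive on $[0,1]$ and the $\epsilon_n>0$ are small enough.

First fix a positive smooth $\alpha$ that obeys the upper bounds for $|a|$ in (15). Put $a=\alpha\exp(\mathrm i\vartheta)$ with $\dot\vartheta=1/\rho$, where $\rho>0$ is still to be chosen. Differentiation gives

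$$a^{(n)}=a\,(\mathrm i/\rho)^nB_n,\qquad B_0=1,\qquad B_{n+1}=B_n-\mathrm i\Big(\rho\dot B_n+\rho\frac{\dot\alpha}{\alpha}B_n-n\dot\rho B_n\Big).$$

Thus $B_n-1$ is a polynomial in $\rho,\dots,\rho^{(n)}$ without constant term. Its coefficients are smooth functions determined by $\alpha$. If $\rho$ and its derivatives are locally small enough, then $\frac12\le|B_n|\le2$ for $n\le r$, and so

$$v\ge\tfrac18\alpha\rho^{-j},\qquad |a^{(r)}|\le2\alpha\rho^{-r}\le2\alpha(8/\alpha)^{r/j}v^{r/j}.$$

The second inequality in (16) now follows from the first if $\omega(v)\ge1+2\alpha(8/\alpha)^{r/j}$. Since $\omega$ is nondecreasing and unbounded, all remaining requirements follow from locally bounded lower bounds on $v$. They hold when $\rho$ is locally small enough.

**Step 3: the system.** Let $\phi:\mathbb R\to[0,1]$ be smooth, with $\phi=0$ on $(-\infty,1]$ and $\phi=1$ on $[4,\infty)$. Consider

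$$y^{(r)}=\phi\Big(\frac{|y^{(j)}|^2}{v(\eta)^2}\Big)\big(a^{(r)}(\eta)+\eta\big)+u,\qquad \dot\eta=\phi\Big(\frac{|y^{(j)}|^2}{v(\eta)^2}\Big),$$

with $Jy(0)=Ja(0)$ and $\eta(0)=0$. Then $|y(0)|\le1/4$.

The factor $\phi$ vanishes unless $|y^{(j)}|>v(\eta)$, so (16) gives the required bound on $p$. If $|Y|\le c_0$, then $\dot\eta=0$ whenever $|\eta|\ge c_0$. Hence $|\eta|\le\max\{|\eta^0|,c_0\}$ for every initial value $\eta^0$. The system therefore belongs to $\mathcal N^{2,r}$.

Call step $k$ *good* if $\eta(t_k)=t_k$ and $J(y-a)(t_k)\in K_{R_k}$. Step $0$ is good. From a good step, let $z$ solve (14) with $Jz(t_k)=J(y-a)(t_k)$. By substitution and uniqueness,

$$(y,\eta)=(a+z,\,t)\quad\text{for as long as}\quad|z^{(j)}|\le\tfrac12|a^{(j)}|.\tag{17}$$

**Step 4: if step $k$ is good and $M\ge M_k$, then step $k+1$ is good.** By (15), the representation (17) holds throughout $I_k$ for every input with $\lambda\|u\|_2^2\le A_k$.

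The input chosen in Step 1 is of this kind and gives $|y|\le1-1/(4R_k)$. Hence $V_k\le A_k$. All plans of cost at most $A_k$ follow the linear dynamics (14). So a minimizer exists by weak compactness and Fatou's lemma, and every minimizer satisfies (17).

For a minimizer, put $d=1-|z(t_{k+1})|+1/(4R_{k+1})$. On $[t_k,t_{k+1}]$,

$$0<1-|y(t)|\le d+S_k(t_{k+1}-t).$$

Since $(1-|y|)^{-1}\le2(b+1)$, we get

$$\int_0^\delta\frac{ds}{d+S_ks}\le2(A_k+T).$$

Thus $d\ge d_k\ge2/R_{k+1}$, which gives $|z(t_{k+1})|\le1-1/R_{k+1}$. Also $|Jz(t_{k+1})|\le S_k\le R_{k+1}$. So step $k+1$ is good.

**Step 5: failure.** Fix $M$, and let $k$ be the first index with $M_k>M$. By Step 4, step $k$ is good. By (15) and the choice of $Z_k$, the representation (17) holds for all $t\ge t_k$ and every input bounded by $M$.

Then $\operatorname{Re}z^{(r)}\ge t-M$, so $\operatorname{Re}z(t)\to\infty$. No such input keeps $y$ in the funnel forever, and the algorithm must stop. From $t_k$ on, the dynamics of all plans are linear, so every finite infimum is attained. The algorithm therefore stops at a step whose value is infinite. ∎
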